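# A short proof of the automata translation and complexity bounds for Parametric Linear Dynamic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faymonville and Zimmermann translated linear dynamic logic with changepoint-bounded operators into alternating Büchi automata with linearly many states. They deduced that, for Parametric Linear Dynamic Logic (PLDL), model checking and assume-guarantee model checking are PSPACE-complete and realizability is 2EXPTIME-complete. We give a shorter proof. The translation follows from two elementary lemmas, uses no ε-transitions, and has one inductive case that creates states. Both model checking problems reduce to ordinary Büchi nonemptiness by one pumping lemma. We also correct the definition of well-formed formulas: read literally, the original one makes all three problems undecidable.

## 1. Background and contribution

### Known results

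Linear dynamic logic (LDL) is due to Vardi [19] and De Giacomo and Vardi [4]. The translation in [4] is for finite words and unfolds formulas top-down. A later version [3] uses auxiliary marker formulas to keep the unfolding of a star from looping.

Faymonville and Zimmermann [5] treat infinite words and parameters. Their main theorem (Theorem 2 there) translates the logic LDL$_{cp}$ into alternating Büchi automata with linearly many states. The proof builds Thompson automata with states marked by tests and relates matches to marked runs. It then removes ε-transitions by ranging over ε-paths and glues runs of subautomata together. Their complexity results (Theorems 3, 5 and 8) also use the alternating-colour technique and two pumpable-nonemptiness theorems of Kupferman, Piterman and Vardi [7].

The later treatments I know keep this design. Neider, Weinert and Zimmermann [12] follow the same bottom-up translation, and Zimmermann [20] extends the pumpable-path method to costs. Gutsfeld, Müller-Olm and Ohrem [6] keep the marked ε-automata and add a further construction to avoid exponentially large transition formulas.

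### What is new

The contribution is a simpler proof of the main theorem of [5] and of its three consequences.

| In [5] | Here |
|---|---|
| Marked Thompson automata, a lemma on their runs, and elimination of ε-paths | One identity between expressions (Lemma 1) |
| Constructions for literals, ∧, ∨ and four modalities, with separate automata for negated tests | One growing automaton and one extension step (Lemma 2) |
| Monotonicity, a rewriting system for bounded boxes, and the colouring lemma | Inclusions between windows (Lemma 3) |
| Two product graphs, two pumping lemmas, and two imported nonemptiness theorems | One graph, one lemma, and a counter (Lemma 4) |

The proof also yields an explicit state bound and builds the transition function in polynomial time, as a circuit, with no extra construction. Section 5 contains the correction to well-formedness. The optimization results of [5] and its lower bounds on parameter values are separate statements and are not treated here.

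The ingredients have precedents. Lemma 1 is the partial-derivative expansion of Mirkin [8] and Antimirov [2], with formulas as coefficients. Derivatives have been used with tests [15], with lookahead [10], and for LTL [18]. Weak alternating automata and their use for dynamic logics go back to [11]. The colouring idea, the pumping of coloured paths, and the realizability argument in Section 4.3 come from [7]. Nothing from these papers is used without proof.

## 2. Definitions and statements

### The logic

Fix a finite set $P$ of propositions. Formulas and expressions are given by

$$\varphi ::= \mathrm{tt}\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\langle r\rangle_W\,\varphi,\qquad r::=\gamma\mid\varphi?\mid r+r\mid r;r\mid r^*.$$

Here $\gamma$ is a propositional formula, called a *guard*. Write $\bullet$ for the guard tt and $1$ for the test tt?. The *window* $W$ is an expression built from guards and $1$.

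On a word $w\in(2^P)^\omega$, expressions match pairs of positions:

- A guard $\gamma$ matches $(i,i+1)$ if $w_i\models\gamma$.
- A test $\theta?$ matches $(i,i)$ if $\theta$ holds at $i$.
- The operations $+$, $;$ and $^*$ are union, composition, and reflexive transitive closure.

We write $r\equiv s$ if $r$ and $s$ have the same matches on every word. The formula $\langle r\rangle_W\psi$ holds at $i$ if, for some $j$, both $r$ and $W$ match $(i,j)$ and $\psi$ holds at $j$. Boxes are abbreviations: $[r]_W\psi=\neg\langle r\rangle_W\neg\psi$. A word satisfies $\varphi$ if $\varphi$ holds at position $0$.

Windows give a common notation for all the modalities of [5]:

- $\bullet^*$ imposes no restriction, and we omit it.
- $(1+\bullet)^k$ allows at most $k$ letters. For $k=0$ this window is $1$.
- $W_c=(c^*;(\neg c)^*)+((\neg c)^*;c^*)$ allows at most one change of the proposition $c$. This is the language of the changepoint automaton in [5, Fig. 1(c)].

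Thus **LDL$_{cp}$** uses the windows $\bullet^*$ and $W_c$. As in [5], the size $|\varphi|$ is the number of distinct subformulas plus the total length of the expressions $r$ in the modalities.

In **PLDL**, each window is $\bullet^*$ or a variable. A valuation $\alpha$ replaces the variable $x$ by $(1+\bullet)^{\alpha(x)}$. With boxes expanded, call a variable *positive* if all its occurrences lie under an even number of negations, and *negative* if all lie under an odd number. A formula is *well-formed* if each variable is positive or negative. This agrees with [5] whenever no variable occurs inside a test of a box. Section 5 explains why the remaining case needs a correction.

### Automata

A *condition* over a set $Q$ is a positive Boolean combination of tt, ff, literals $p,\neg p$, and symbols $\bigcirc q$ with $q\in Q$. An *alternating Büchi automaton* has a finite state set $Q$, a set of accepting states, and a condition $\delta(q)$ for each state. Substituting a letter into $\delta(q)$ gives the usual transition formula.

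Consider a graph on a subset of $Q\times\mathbb N$ whose edges go from level $i$ to level $i+1$. A vertex at level $i$ *meets* a condition if the condition evaluates to true when

- propositions are read from $w_i$, and
- $\bigcirc q$ is read as "$(q,i+1)$ is a successor of this vertex".

The graph is a *run* on $w$ if every vertex $(q,i)$ meets $\delta(q)$. A run is *accepting* if every infinite path visits accepting states infinitely often. With initial state $q_0$, the automaton accepts $w$ if some accepting run contains $(q_0,0)$. It is *weak* if no strongly connected component contains both accepting and rejecting states.

**Theorem A.** *Let $\varphi$ be an LDL$_{cp}$ formula or, more generally, a variable-free formula with at most four guards in each window. Its models are the language of a weak alternating Büchi automaton with at most $10|\varphi|+2$ states. The automaton can be computed in polynomial time, with its conditions given as Boolean circuits.*

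### Decision problems

A transition system is a graph with an initial vertex and vertex labels $\lambda(s)\subseteq P$. Its *traces* are the label sequences of its infinite initial paths. It satisfies a formula under a valuation if all its traces do.

- **Model checking.** Does a given finite system $S$ satisfy $\varphi$ under some valuation?
- **Assume-guarantee model checking.** Given a finite $S$ and formulas $\varphi_A,\varphi_G$, does the following hold for every countable system $S'$? If $S\parallel S'$ satisfies $\varphi_A$ under some valuation, then it satisfies $\varphi_G$ under some valuation. The traces of the product $S\parallel S'$ are the common traces of $S$ and $S'$.
- **Realizability.** The set $P$ is split into inputs and outputs. In each round the environment sets the inputs, and then the controller sets the outputs. Is there a valuation and a controller strategy all of whose plays satisfy $\varphi$?

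**Theorem B.** *For well-formed PLDL, model checking and assume-guarantee model checking are PSPACE-complete, and realizability is 2EXPTIME-complete. If a suitable valuation exists, there is one with values at most $|S|\cdot2^{O(|\varphi|)}$ for model checking and at most $2^{2^{O(|\varphi|)}}$ for realizability.*

## 3. The translation

This section uses no outside results. Let $\ell(r)$ be the number of occurrences of guards in $r$, treating tests as indivisible symbols.

**Lemma 1.** *For each expression $r$ there is a set $D$ of at most $\ell(r)$ expressions such that every $s\in D\cup\{r\}$ satisfies*

$$s\ \equiv\ e_s?+\sum_{t\in D}f_{st}?;\bullet;t,\tag{1}$$

*where $e_s$ and $f_{st}$ are Boolean combinations of the guards and tested formulas of $r$.*

*Proof.* Call an expression *linear over $D$* if it is equivalent to a sum of this shape. Linearity is preserved by enlarging $D$, by taking sums, and by prefixing a test of such a Boolean combination. We use induction on $r$, writing $D_i$ for the set obtained for $r_i$.

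- For a test, take $D=\emptyset$.
- For a guard, take $D=\{1\}$, since $\gamma\equiv\gamma?;\bullet;1$.
- For $r_1+r_2$, take $D=D_1\cup D_2$.
- For $r_1;r_2$, take $D=\{t;r_2 : t\in D_1\}\cup D_2$. For $s\in D_1\cup\{r_1\}$, equation (1) gives
$$s;r_2\ \equiv\ e_s?;r_2+\sum_{t\in D_1}f_{st}?;\bullet;(t;r_2).\tag{2}$$
This is linear over $D$ because $r_2$ is.
- For $r_1^*$, take $D=\{t;r_1^* : t\in D_1\}$. Iterations that consume no letter can be omitted, so
$$r_1^*\ \equiv\ 1+\sum_{t\in D_1}f_{r_1t}?;\bullet;(t;r_1^*).$$
Hence $r_1^*$ is linear over $D$. By (2) with $r_2=r_1^*$, so is every member of $D$. ∎

We now build a single automaton in stages, choosing its initial state last. Each state has a *meaning*, which is a property of positions in words. On a given word, the pair $(q,i)$ is *true* if position $i$ has the property meant by $q$. A condition is *true at $i$* if it evaluates to true when propositions are read from $w_i$ and $\bigcirc q$ is read as "$(q,i+1)$ is true".

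Call the automaton *faithful* if its states come in pairs $q,\bar q$ with complementary meanings and, on every word,

- **(a)** every vertex of every accepting run is true, and
- **(b)** some accepting run contains all true pairs.

Conditions over a faithful automaton can be negated: apply De Morgan's laws and exchange $\bigcirc q$ with $\bigcirc\bar q$. So Boolean operations need no new states. The next lemma adds reachability.

**Lemma 2.** *Let $\mathrm{stop}_u$ and $\mathrm{go}_{uv}$ be conditions over a faithful automaton, where $u,v$ range over a finite set $U$ of fresh names. A* witness *for $u$ at $i$, of length $n\ge0$, is a sequence $u=u_0,\dots,u_n$ such that $\mathrm{go}_{u_ju_{j+1}}$ is true at $i+j$ for all $j<n$, and $\mathrm{stop}_{u_n}$ is true at $i+n$.*

*For each $u\in U$, add a rejecting state $u$ meaning "$u$ has a witness here" and an accepting state $\bar u$ meaning "$u$ has no witness here". Put*

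$$\delta(u)=\mathrm{stop}_u\vee\bigvee_{v\in U}(\mathrm{go}_{uv}\wedge\bigcirc v),\qquad\delta(\bar u)=\neg\mathrm{stop}_u\wedge\bigwedge_{v\in U}(\neg\mathrm{go}_{uv}\vee\bigcirc\bar v).$$

*The resulting automaton is faithful.*

*Proof.* (a) Take an accepting run. Its old vertices form an accepting run of the old automaton, so they are true. By positivity, an old condition met by a vertex at level $i$ is therefore true at $i$.

At a vertex $(u,i)$, either $\mathrm{stop}_u$ is true at $i$, or there is a successor $(v,i+1)$ with $\mathrm{go}_{uv}$ true at $i$. We cannot follow such successors forever, because the states in $U$ are rejecting. So we obtain a witness.

At a vertex $(\bar u,i)$, the condition $\mathrm{stop}_u$ is false at $i$, and $(\bar v,i+1)$ is a vertex whenever $\mathrm{go}_{uv}$ is true at $i$. A witness $u_0,\dots,u_n$ would thus lead to a vertex $(\bar u_n,i+n)$ with $\mathrm{stop}_{u_n}$ true at $i+n$, which is impossible.

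(b) Take an old accepting run containing all true old pairs, and add all true new pairs. Add edges

- from each new vertex to all true old pairs on the next level;
- from $(\bar u,i)$ to all true pairs $(\bar v,i+1)$ with $v\in U$;
- from $(u,i)$ to $(u_1,i+1)$, where $u_0,\dots,u_n$ is a chosen shortest witness for $u$ at $i$, unless $n=0$.

By the definition of witnesses, each new vertex meets its transition condition. Edges of the third kind decrease the length of a shortest witness. Hence an infinite path either enters the old run and stays there, or stays among the accepting states $\bar u$. The run is accepting. ∎

**Proof of Theorem A.** Start with the empty automaton and process the distinct subformulas of $\varphi$, innermost first. We keep the automaton faithful. For each processed $\psi$ we keep a condition $\hat\psi$ that is true exactly where $\psi$ holds. Propositions and Boolean connectives need no new states.

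For $\langle r\rangle_W\psi$, apply Lemma 1 to $r$ and to $W$, obtaining $D,e,f$ and $D',e',f'$. The coefficients are Boolean combinations of propositions and processed subformulas, so we may regard them as conditions. Apply Lemma 2 with

$$U=(D\cup\{r\})\times(D'\cup\{W\}),$$
$$\mathrm{stop}_{(s,s')}=e_s\wedge e'_{s'}\wedge\hat\psi,\qquad\mathrm{go}_{(s,s')(t,t')}=f_{st}\wedge f'_{s't'},$$

where missing coefficients are ff.

By (1), $s$ matches $(i,i)$ iff $e_s$ holds at $i$. For $j>i$, it matches $(i,j)$ iff, for some $t$, the formula $f_{st}$ holds at $i$ and $t$ matches $(i+1,j)$. The same applies to $s'$. By induction on $n$, the pair $(s,s')$ has a witness of length $n$ at $i$ iff both $s$ and $s'$ match $(i,i+n)$ and $\psi$ holds at $i+n$. Since $\delta(u)$ is true exactly where $u$ has a witness, $\delta((r,W))$ is the required condition for $\langle r\rangle_W\psi$.

Finally, apply Lemma 2 with $U=\{q_0\}$, $\mathrm{stop}=\hat\varphi$ and $\mathrm{go}=\mathrm{ff}$, and make $q_0$ initial. By (a) and (b), the automaton accepts exactly the models of $\varphi$.

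Each modality adds at most $2(\ell(r)+1)(\ell(W)+1)\le10(\ell(r)+1)$ states, which gives at most $10|\varphi|+2$ in all. The automaton is weak because $\delta(q)$ mentions only older states and states of the same stage and acceptance status as $q$.

Each step of Lemma 1 creates $O((\ell(r)+1)^2)$ Boolean gates, and each application of Lemma 2 creates $O(|U|^2)$. Storing every gate together with its negation, we obtain the circuits in polynomial time. ∎

## 4. Parameters

Theorem B uses three classical facts, as does [5]. None concerns dynamic logic or parameters.

- **F1** [9]. An alternating Büchi automaton with state set $Q$ has an equivalent nondeterministic Büchi automaton whose states are pairs of subsets of $Q$. Its transitions can be tested in polynomial space by evaluating $\delta$ on subsets of $Q$.
- **F2** [13, 14]. For a nondeterministic Büchi automaton with $m$ states over $2^P$, realizability of its language is decidable in time $2^{\mathrm{poly}(m+|P|)}$. If the language is realizable, a finite-state strategy with $2^{\mathrm{poly}(m)}$ states suffices.
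- **F3** [16, 17]. LTL model checking is PSPACE-hard, and LTL realizability is 2EXPTIME-hard.

By F1, the formulas of Theorem A have nondeterministic Büchi automata with $2^{O(|\varphi|)}$ states.

The hardness claims follow from F3. Indeed, $\mathbf X\psi$ is $\langle\bullet\rangle\psi$ and $\theta\,\mathbf U\,\psi$ is $\langle(\theta?;\bullet)^*\rangle\psi$, and model checking is the assume-guarantee problem with assumption tt.

### 4.1 Comparing windows

For well-formed $\varphi$, let $\varphi[W]$ be obtained by replacing positive variables with $W$ and negative variables with $1$. Write $\varphi[k]$ for $\varphi[(1+\bullet)^k]$. This is $\varphi$ under a particular valuation.

Let $c$ be a fresh proposition, thought of as a colour. A *$c$-change* is a step $i\to i+1$ at which the value of $c$ flips. A *$c$-block* is a maximal interval on which $c$ is constant. We say that $c$ is *$k$-bounded* if every block has at most $k$ positions, and *$k$-spaced* if any two changes are at least $k$ steps apart.

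**Lemma 3.** *Let $\varphi$ be well-formed and let $w$ be a word.*

1. *If $w$ satisfies $\varphi$ under $\alpha$, and $k\ge\alpha(x)$ for all variables $x$ of $\varphi$, then $w\models\varphi[k]$.*
2. *If $c$ is $k$-spaced in $w$ and $w\models\varphi[k]$, then $w\models\varphi[W_c]$.*
3. *If $c$ is $k$-bounded in $w$ and $w\models\varphi[W_c]$, then $w\models\varphi[2k]$.*

*Proof.* On the fixed word $w$, negation reverses inclusion. Every other constructor is monotone in all its arguments, including the window. So truth is preserved when positive windows gain matches and negative windows lose matches.

This gives (1) directly. For (2), a factor of at most $k$ letters contains at most one change. For (3), a factor with at most one change has at most $2k$ letters. ∎

### 4.2 Both model checking problems

As observed in [5], an assume-guarantee instance fails exactly when

$$\exists a\ \forall b:\ \text{some trace of }S\text{ satisfies }\varphi_A[a]\wedge\neg\varphi_G[b].\tag{$*$}$$

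Indeed, if $S'$ witnesses failure, the traces of $S\parallel S'$ give $(*)$ by Lemma 3(1). Conversely, choose a trace $w^b$ for each $b$ as in $(*)$. Let $S'$ consist of one ray for each $w^b$, with the initial vertices identified. The traces of $S\parallel S'$ are exactly the $w^b$. So this system satisfies $\varphi_A[a]$ and, by Lemma 3(1), satisfies $\varphi_G$ under no valuation.

Take fresh colours $c,d$. The formula $\mathrm{inf}_c=[\bullet^*](\langle\bullet^*\rangle c\wedge\langle\bullet^*\rangle\neg c)$ says that $c$ changes infinitely often. Let $B$ be the nondeterministic Büchi automaton, given by Theorem A and F1, for

$$\chi=\varphi_A[W_c]\wedge\mathrm{inf}_c\wedge\neg\varphi_G[W_d].$$

Form the product graph $G$. Its vertices are the triples $(s,C,q)$ with $s$ in $S$, $C\subseteq\{c,d\}$ and $q$ in $B$. There is an edge from $(s,C,q)$ to $(s',C',q')$ if $s\to s'$ in $S$ and $B$ can move from $q$ to $q'$ on $\lambda(s)\cup C$.

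An *accepting path* starts with $s$ and $q$ initial and visits accepting states of $B$ infinitely often. Accepting paths spell exactly the coloured traces of $S$ that satisfy $\chi$.

Let $N$ be the number of vertices of $G$. Call a path *slow* if more than $N$ $c$-changes lie strictly between any two $d$-changes.

**Lemma 4.**

1. *If $a\ge1$ and some trace satisfies $\varphi_A[a]\wedge\neg\varphi_G[2(N+2)a]$, then $G$ has a slow accepting path.*
2. *If $G$ has a slow accepting path, then for every $b$ some trace satisfies $\varphi_A[4N]\wedge\neg\varphi_G[b]$.*

*Proof.* (1) Colour the trace so that $c$ changes every $a$ steps and $d$ changes every $(N+2)a$ steps. By Lemma 3(2,3), the coloured trace satisfies $\chi$. An accepting path that spells it is slow.

(2) Take a slow accepting path. Its $c$-blocks are finite because it satisfies $\mathrm{inf}_c$.

First shorten the blocks. Mark one position in each $c$-block, at an accepting vertex if there is one. Within the block, delete cycles from the part up to the mark and from the part starting at the mark, until both parts are simple paths. The path is still accepting, and $c$ is now $2N$-bounded. The path is also still slow, since we only deleted steps and none of them was a $c$-change.

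Next pump. Between two consecutive $d$-changes, two of the $c$-changes end in the same vertex. The stretch between these two visits is a cycle that consists of whole $c$-blocks and has no $d$-change. Insert $b$ more copies of it, and do this between every two consecutive $d$-changes.

The resulting path is accepting, $c$ is still $2N$-bounded, and $d$ is $b$-spaced. It spells a model of $\chi$. By Lemma 3(3,2), its trace satisfies $\varphi_A[4N]$ and violates $\varphi_G[b]$. ∎

By Lemma 3(1) we may assume $a\ge1$ in $(*)$. Hence $(*)$ holds iff $G$ has a slow accepting path.

To enforce slowness, add a counter with values $0,\dots,N+1$, initially $N+1$. A $d$-change is allowed only at value $N+1$ and resets the counter to $0$. Any other step that changes $c$ increments the counter, up to $N+1$.

What remains is ordinary Büchi nonemptiness. The vertices have polynomially many bits, and edges can be tested in polynomial space. We guess, one vertex at a time, a path to an accepting vertex and a cycle through it. By Savitch's theorem, both model checking problems are in PSPACE.

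For the bound on valuations, take $\varphi_A=\mathrm{tt}$, $\varphi_G=\varphi$ and $a=1$ in Lemma 4. If $S$ violates $\varphi[2N+4]$, it violates every $\varphi[b]$, and so satisfies $\varphi$ under no valuation. Thus the value $2N+4=|S|\cdot2^{O(|\varphi|)}$ suffices.

### 4.3 Realizability

We claim that $\varphi$ is realizable iff $\varphi[W_c]\wedge\mathrm{inf}_c$ is realizable with $c$ as an extra output.

Suppose a strategy realizes $\varphi$. By Lemma 3(1), it realizes $\varphi[k]$ for some $k\ge1$. Let it also flip $c$ every $k$ rounds. By Lemma 3(2), it then realizes $\varphi[W_c]\wedge\mathrm{inf}_c$.

Conversely, suppose that formula is realizable. By Theorem A, F1 and F2, it is realized by a strategy with $n\le2^{2^{O(|\varphi|)}}$ states. If $c$ were constant during $n+1$ consecutive rounds of a play, two of those rounds would begin in the same state. By repeating the intervening inputs forever, the environment could keep $c$ constant, contradicting $\mathrm{inf}_c$. So $c$ is $n$-bounded in every play. By Lemma 3(3), the strategy realizes $\varphi[2n]$ when its output $c$ is ignored.

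This proves the claim and the bound on valuations. Theorem A, F1 and F2 decide realizability of $\varphi[W_c]\wedge\mathrm{inf}_c$ in doubly exponential time. The proof of Theorem B is complete. ∎

## 5. Why well-formedness must count negations

This section is not used above, and the issue does not affect the translation theorem of [5].

In [5], a formula is well-formed if no variable bounds both a diamond and a box. However, $[\theta?]\mathrm{ff}$ is equivalent to $\neg\theta$. So that definition admits $[(\langle\bullet^*\rangle_x\,p)?]\mathrm{ff}$, which becomes harder to satisfy as $x$ grows. This contradicts the monotonicity lemma [5, Lemma 2]. No other proof can extend Theorem B to all such formulas.

**Proposition 5.** *If one requires only that no variable bounds both a diamond and a box, all three problems are undecidable.*

*Proof.* By writing negations as tests, we can make every formula with one variable $x$ meet this requirement. It suffices to show that it is undecidable whether such a formula $\psi$ is valid for some value of $x$. This question is realizability of $\psi$ with no outputs. It is also model checking of $\langle\bullet\rangle\psi$ on the complete graph with loops on $2^P$, which in turn is an assume-guarantee instance.

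Let $k$ be the value of $x$, and put $L=k+3$. The formula $\bigvee_{i=1}^{j}\langle\bullet^i\rangle\langle\bullet^*\rangle_x\,m$ says that $m$ occurs at a distance between $1$ and $k+j$. Boolean combinations for $j\le4$ therefore express "the next $m$ is at distance exactly $L+h$" for each $h\in\{-1,0,1\}$.

We encode a deterministic two-counter machine started with zero counters, in the manner of [1]. Let $\eta$ state the following.

- A proposition $\#$ holds at position $0$, and from each $\#$ the next one is at distance $L$. This cuts the word into segments.
- Each segment carries a single instruction label throughout, exactly one marker $m_1$, and exactly one marker $m_2$. The offsets of the markers are the counter values.
- The first segment encodes the initial configuration.
- Call a segment *full* if its last position carries a marker. Every segment before the first full one, or every segment if none is full, is non-halting and is followed by its successor configuration.

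A counter is zero iff its marker coincides with $\#$. It changes by $h$ iff the next copy of its marker is at distance $L+h$. So $\eta$ can be written with LTL operators and the distance formulas above.

If the machine does not halt, $\eta$ has a model for every $k$. If it halts, $\eta$ has no model once $L-1$ exceeds all counter values in the run. Hence $\neg\eta$ is valid for some $k$ iff the machine halts. ∎
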